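\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\Sigma}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\Hyp}{\mathbb H^{2,n}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm O}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\g}{\mathbf g}
\newcommand{\hg}{\widehat{\mathbf g}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\lso}{\mathfrak{so}}
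\newcommand{\GH}{\mathcal{GH}(\Sigma)}
\newcommand{\M}{\mathcal M}
\newcommand{\Msw}{\mathcal M^{sw_1}_{sw_2}}
\newcommand{\Rmax}[1]{\mathfrak R^{\max}_{2,#1}(\Sigma)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Least energy and maximal representations]{Least energy and the
Riemannian metric on maximal representations into $\SO_0(2,n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rungi used maximal surfaces in pseudo-hyperbolic space to put a Riemannian
metric on the space of maximal surface group representations into
$\SO_0(2,n+1)$. We give a short proof of this theorem and of its companions
on orbifold points and totally geodesic sub-varieties. We measure a cocycle
by the least Dirichlet energy of a map having it as periods. Positivity then
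follows from Stokes' formula, and the behaviour under conjugation and
restriction is immediate. No Hodge theorem or classification of singularities
is needed, and the argument also covers the singular points which are not of
orbifold type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed connected oriented surface $\Sg$ of genus $g\ge2$, and write
$\Gamma$ for its fundamental group. One way to extend the Weil--Petersson
metric to a higher Teichm\"uller space is to attach an equivariant surface to
each representation, use it to measure forms with values in the flat adjoint
bundle, and take the $L^2$ product of harmonic forms. Darvishzadeh--Goldman
(\cite{DG}) and Li (\cite{Li}) did this for $\mathrm{SL}(3,\R)$. Tamburelli
(\cite{Tam}) did it for $\SO_0(2,2)$, and obtained a metric $\g_{\mathrm T}$
on the space $\GH$ of globally hyperbolic maximal compact anti-de Sitter
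structures.

Rungi (\cite{Run}) carried out the construction on the space $\Rmax{n+1}$ of
conjugacy classes of maximal representations into $\SO_0(2,n+1)$, using the
maximal surfaces of Collier--Tholozan--Toulisse (\cite{CTT}). We give a
simpler proof of his five main theorems, for the same metric and with the same
lettering.

\begin{maintheorem}\label{A}
Let $n\ge2$ and let $\rho:\Gamma\to\SO_0(2,n+1)$ be maximal. The
$\rho$-equivariant maximal surface in $\Hyp$ determines a scalar product
$\g_\rho$ on $H^1(\Gamma,\lso(2,n+1)_{\Ad\rho})$. On the smooth locus of
$\Rmax{n+1}$, where this group is the Zariski tangent space, $\g$ is a smooth
Riemannian metric.
\end{maintheorem}

For $n\ge3$ the connected components are labelled by two Stiefel--Whitney
classes $sw_1,sw_2$. For $n=2$ they are the spaces $\Msw$ with $sw_1\neq0$ and
the spaces $\M_d$ with $0\le d\le4g-4$. The components $\Msw$ and $\M_0$ are
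singular.

\begin{maintheorem}\label{B}
At every orbifold point of $\Rmax{n+1}$, in particular of $\Msw$ and $\M_0$,
the metric $\g$ lifts to a smooth Riemannian metric on an orbifold chart,
invariant under the local group.
\end{maintheorem}

The anti-de Sitter and Fuchsian loci in these components come from the
subspaces $\R^{2,2}$ and $\R^{2,1}$ of $\R^{2,3}$.

\begin{maintheorem}\label{C}
The copies of $\GH$ in $\Msw$ and in $\M_0$ are totally geodesic, with induced
metric $\g_{\mathrm T}$. The Fuchsian locus of each of these components is
totally geodesic. So are the copies of Teichm\"uller space which make it up,
and on them $\g$ is a constant multiple of the Weil--Petersson metric.
\end{maintheorem}

That the Fuchsian locus of $\M_0$ is totally geodesic was left open in
\cite{Run}. The last two theorems concern the inclusion
$\R^{2,3}\subset\R^{2,n+1}$ for $n\ge3$.

\begin{maintheorem}\label{D}
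For $0<d\le4g-4$, the space $(\M_d,\g)$ sits isometrically and totally
geodesically in the component of $\Rmax{n+1}$ with $sw_1=0$ and
$sw_2=d\bmod2$.
\end{maintheorem}

\begin{maintheorem}\label{E}
For $sw_1\ne0$, the space $(\Msw,\g)$ sits isometrically and totally
geodesically in the component of $\Rmax{n+1}$ with the same labels.
\end{maintheorem}

In \cite{Run}, as in \cite{Li,Tam}, the metric is defined through harmonic
representatives. One must then show that each symmetry preserves harmonicity.
In \cite{Run} this is done by computing the codifferential in a basis of the
Lie algebra, after listing the symmetries by means of Higgs bundles and the
classification of singularities in \cite{AC}. We instead define the squared
norm as an infimum of energies. Conjugation preserves energy and deleting
matrix blocks does not increase it. These two remarks replace the
computations, and the uniqueness of the maximal surface gives all we need to
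know about centralizers. The theorem of \cite{CTT}, which already enters the
statement of Theorem~\ref{A}, is the only deep input. Elliptic theory appears
only when we check that $\g_\rho$ varies smoothly with $\rho$, a step left
implicit in \cite{Run}.

Several ideas are borrowed. The passage from harmonic forms to least energy is
the classical Dirichlet principle. Totally geodesic loci are obtained as fixed
sets in \cite{Li,Tam,Run}. The perturbation of maximal surfaces follows
Seppi--Smith--Toulisse (\cite{SST}), and our chart at a singular point is the
usual Kuranishi model.

We depart from \cite{Run} on two points. First, for $n\ge4$ the centralizer of
a representation into $\SO_0(2,3)$ contains $\SO(n-2)$. The points in
Theorems~\ref{D} and~\ref{E} are therefore not orbifold points, contrary to
\cite[\S5]{Run}. For this reason we express total geodesy by shortest paths
(Definition~\ref{def:tg}). This makes sense at every point, and has the usual
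meaning at smooth and orbifold points. Second, $\g$ does restrict to a
multiple of the Weil--Petersson metric on the Fuchsian locus of the Hitchin
component, contrary to \cite[\S4.4]{Run}.

\subsubsection*{Outline of the paper}
Section~\ref{sec:back} collects background. In Section~\ref{sec:metric} we
define the metric, prove Theorems~\ref{A} and~\ref{B}, and give a criterion
for total geodesy. We apply it to Theorem~\ref{C} in Section~\ref{sec:two},
and to Theorems~\ref{D} and~\ref{E} in Section~\ref{sec:incl}.

\section{Background material}\label{sec:back}

This section fixes notation and states the known results we use. We allow any
$n\ge0$, and set $V=\R^{2,n+1}$, $\Or=\Or(2,n+1)$, $G=\SO_0(2,n+1)$ and
$\fg=\lso(2,n+1)$.

\subsection{Maximal representations and maximal surfaces}\label{sec:surf}

A representation $\Gamma\to G$ is \emph{maximal} if its Toledo invariant is
$\pm(2g-2)$. This invariant is locally constant, is unchanged by adding a
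trivial negative definite summand, and is preserved up to sign by conjugation
in $\Or$. When naming components we take the positive sign. For $n=0$, maximal
means Fuchsian.

The components are labelled as follows (\cite{BGG,AC}). The Higgs bundle of a
maximal representation contains an orthogonal bundle $\mathcal W$ of rank $n$,
and $sw_1,sw_2$ are its Stiefel--Whitney classes. If $n=2$ and $sw_1=0$, then
$\mathcal W=\mathcal F\oplus\mathcal F^{-1}$ with $d=\deg\mathcal F\ge0$, so
$sw_2=d\bmod2$. Adding a trivial summand to the representation adds one to
$\mathcal W$. In particular $j\oplus1$ lies in $\M_0$ for Fuchsian $j$. We use
Higgs bundles only to name components.

Let $\Hyp=\{v\in V:\langle v,v\rangle=-1\}/\pm1$. An immersion
$\varphi:\tS\to\Hyp$ is \emph{space-like} if the induced metric $h$ is
Riemannian, and \emph{maximal} if moreover its second fundamental form $\Pi$
is traceless. We also write $\varphi$ for a lift to $V$. At each point
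$V=T_x\oplus\R\varphi(x)\oplus N_x$, where the tangent plane $T_x$ is positive
definite and the normal space $N_x$ is negative definite.

An equivariant space-like immersion is always an embedding. Indeed, $h$ is
complete and the orthogonal projection to $T_x$ does not shorten tangent
vectors. So it gives a covering $\tS\to T_x$, hence a diffeomorphism. Both
$\pm\varphi(x)$ project to $0$, so $\varphi(y)=\pm\varphi(x)$ forces $y=x$.

\begin{theorem}[\cite{CTT}]\label{thm:CTT}
Every maximal $\rho:\Gamma\to G$ admits a $\rho$-equivariant maximal
space-like embedding $\varphi:\tS\to\Hyp$, unique up to reparametrization.
\end{theorem}

Let $V_0$ be the span of $\varphi(\tS)$. It contains a subspace of signature
$(2,1)$, so $V_0^\perp$ is negative definite and has dimension at most $n$.

\begin{lemma}\label{lem:centralizer}
The centralizer $K$ of a maximal $\rho$ in $\Or$ is contained in
$\{\pm\mathrm{Id}_{V_0}\}\times\Or(V_0^\perp)$, and so is compact. If $n=2$
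and $K$ is infinite, then $\rho$ is conjugate to $j\oplus\alpha$ with $j$
Fuchsian and $\alpha:\Gamma\to\SO(2)$, and $[\rho]\in\M_0$.
\end{lemma}

\begin{proof}
Let $k\in K$. By uniqueness, $k\varphi=\varphi\circ f$ in $\Hyp$ for an
isometry $f$ of $h$ commuting with $\Gamma$. After uniformization, $f$ is an
isometry of the hyperbolic plane which commutes with a cocompact group, so
$f=\mathrm{id}$. Thus $k=\pm\mathrm{Id}$ on $V_0$.

If $n=2$ and $K$ is infinite, then $V_0^\perp$ is a plane and $\rho$ commutes
with its rotations. So $\rho$ acts on it by some $\alpha:\Gamma\to\SO(2)$.
Deforming $\alpha$ to the trivial representation gives the remaining claims.
\end{proof}

\subsection{Charts on the character variety}\label{sec:charts}

Standard generators of $\Gamma$ identify $\Hom(\Gamma,G)$ with $R^{-1}(1)$,
where $R:G^{2g}\to G$ is the product of commutators. We use the following
facts from \cite{Gol}. The kernel of $dR_\rho$ is the space $Z^1_\rho$ of
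cocycles, that is, of maps $u:\Gamma\to\fg$ with
$u(\gamma\gamma')=u(\gamma)+\Ad\rho(\gamma)u(\gamma')$. The tangent space to
the conjugacy class is the space $B^1_\rho$ of coboundaries
\[
 \partial\xi(\gamma)=\xi-\Ad\rho(\gamma)\xi,\qquad \xi\in\fg.
\]
The image of $dR_\rho$ is the orthogonal, for the trace form, of the Lie
algebra of the centralizer. We put $H^1_\rho=Z^1_\rho/B^1_\rho$.

Let $\rho_0$ be maximal, with centralizer $K\subset\Or$. Since $K$ is compact,
its Lie algebra $\fk$ satisfies $\fg=\fk\oplus\fk^\perp$. As $\rho_0$ is also
completely reducible (\cite{BIW}), it lies in no proper parabolic subgroup.
The tuples with this last property form an open subset of $G^{2g}$ on which
$\Or$ acts properly (\cite[\S2.3]{Par}). The slice theorem (\cite{Pal}) gives
a $K$-invariant submanifold $\widehat S\ni\rho_0$ such that conjugation
$\Or\times_K\widehat S\to G^{2g}$ is an open embedding. We shrink $\widehat S$
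whenever convenient, and set
\begin{equation}\label{eq:S}
 S=\{a\in\widehat S:\ \log R(a)\in\fk\}.
\end{equation}
The $\fk^\perp$-component of $\log R|_{\widehat S}$ is a submersion at
$\rho_0$. Hence $S$ is a $K$-invariant manifold with
$T_{\rho_0}S\cong H^1_{\rho_0}$, and it contains every representation in
$\widehat S$.

As in \cite{Run}, $[\rho_0]$ is a \emph{smooth point} if $K\cap G$ is the
centre of $G$, and an \emph{orbifold point} if $K\cap G$ is a larger finite
group. In both cases $\fk=0$. Then $S$ consists of representations,
$T_\rho S\cong H^1_\rho$ for all $\rho\in S$, and $S/(K\cap G)$ is the usual
chart.

\section{The metric as a least energy}\label{sec:metric}

We first define the scalar product at one representation and record its
symmetries. We then let the representation vary, and finally study fixed sets.

\subsection{Definition of the scalar product}

Let $\rho$ be maximal, with maximal surface $\varphi$. Let $\sigma_x$ be the
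involution of $V$ equal to $1$ on $T_x$ and to $-1$ on $T_x^\perp$. Then
$\langle\cdot,\sigma_x\cdot\rangle$ is a Euclidean product on $V$, and its
Hilbert--Schmidt product on $\fg$ is
\begin{equation}\label{eq:iota}
 \iota_x(A,B)=-\tr(\sigma_xA\sigma_xB).
\end{equation}
A \emph{potential} of $u\in Z^1_\rho$ is a smooth map $F:\tS\to\fg$ such that
\[
 F(\gamma x)=\Ad\rho(\gamma)F(x)+u(\gamma).
\]
To produce one, fix a smooth compactly supported $\chi\ge0$ on $\tS$ with
$\sum_\gamma\chi(\gamma^{-1}x)=1$, and take
$F_u(x)=\sum_\gamma\chi(\gamma^{-1}x)u(\gamma)$. We measure $dF$ with $h$ and
$\iota$. Since $\sigma_{\gamma x}=\rho(\gamma)\sigma_x\rho(\gamma)^{-1}$, the
function $|dF|^2$ descends to $\Sg$, and we define
\begin{equation}\label{eq:def}
 \|u\|_\rho^2=\inf\Big\{\int_\Sg|dF|^2\,dA_h\ :\
 F\text{ is a potential of }u\Big\}.
\end{equation}
This does not depend on the parametrization of the maximal surface.

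\begin{proposition}\label{prop:positive}
Formula \eqref{eq:def} defines a positive definite quadratic form $\g_\rho$ on
$H^1_\rho$.
\end{proposition}

\begin{proof}
The number $\|u\|_\rho$ is the $L^2$ distance from $dF_u$, which is linear in
$u$, to the linear space of differentials of potentials of $0$. So its square
is a quadratic form. It vanishes on $B^1_\rho$, because the constant $\xi$ is
a potential of $\partial\xi$.

Conversely, choose a compactly supported $2$-form $\mu$ of integral one on
$\tS\cong\R^2$. For each generator $\gamma$, write
$(\gamma^{-1})^*\mu-\mu=d\eta_\gamma$ with $\eta_\gamma$ compactly supported.
If $F$ is a potential of $u$ and $\xi=\int F\mu$, then
\[
 u(\gamma)-\partial\xi(\gamma)=\int_{\tS}(F\circ\gamma-F)\,\mu
 =-\int_{\tS}dF\wedge\eta_\gamma .
\]
By Cauchy--Schwarz, the distance from $u$ to $B^1_\rho$ in the
finite-dimensional space $Z^1_\rho$ is at most a constant times $\|u\|_\rho$.
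\end{proof}

\begin{remark}\label{rem:same}
This is the scalar product of \cite{Run}, and for $n=1$ that of \cite{Tam}.
Those papers use the same $h$ and $\iota$, and take the $L^2$ norm of the
harmonic form in the de Rham class of $u$. The forms $dF$ are exactly the
closed forms in that class. A harmonic one is orthogonal to exact forms, so it
realizes the infimum.
\end{remark}

\begin{lemma}\label{lem:natural}
Let $\rho$ be maximal and let $u\in Z^1_\rho$.
\begin{enumerate}
\item For $q\in\Or$ we have $\|\Ad(q)u\|_{q\rho q^{-1}}=\|u\|_\rho$.
\item Suppose that $\rho=\epsilon\rho'\oplus\alpha$, where
$\rho':\Gamma\to\SO_0(2,m+1)$ is maximal, $\epsilon:\Gamma\to\{\pm1\}$ and
$\alpha:\Gamma\to\Or(n-m)$. If $u=u'\oplus u''$ is block diagonal, then
$\|u\|_\rho\ge\|u'\|_{\rho'}$, with equality when $u''=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maximal surface of $q\rho q^{-1}$ is $q\varphi$, so $F\mapsto\Ad(q)F$
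is an energy-preserving bijection between potentials.

(2) The maximal surface of $\rho'$ in the totally geodesic subspace
$\mathbb H^{2,m}$ is also that of $\rho$. Hence the two summands of $V$ are
orthogonal for each $\langle\cdot,\sigma_x\cdot\rangle$. The upper left block
of a potential of $u$ is then a potential of $u'$ with no more energy. A
potential of $u'$, extended by zero, is a potential of $u'\oplus0$ with the
same energy.
\end{proof}

\subsection{Dependence on the representation}

Fix $\rho_0$, $K$ and $S$ as in Section~\ref{sec:charts}, and a closed disc
$D\subset\tS$ whose interior contains the support of $\chi$. If $\fk\ne0$, a
point $a\in S$ need not be a representation. We therefore fix a word in the
generators for each $\gamma\in\Gamma$. We write $a(\gamma)$ for its value at
$a$, and $u(\gamma)=\dot a(\gamma)a(\gamma)^{-1}$ for its derivative along
$u\in T_aS$. For representations and cocycles these symbols keep their
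meaning. On $D$, consider the finite sums
\[
 p_a(x)=\sum_\gamma\chi(\gamma^{-1}x)\,a(\gamma)\rho_0(\gamma)^{-1},\qquad
 P_a(x)=\sum_\gamma\chi(\gamma^{-1}x)\Ad\big(a(\gamma)\rho_0(\gamma)^{-1}\big).
\]
They equal the identity at $a=\rho_0$, so they are invertible nearby. When $a$
is a representation, the same formulas on $\tS$ give bijections from
$\rho_0$-equivariant to $a$-equivariant maps, with values in $V$ and $\fg$
respectively.

\begin{lemma}\label{lem:family}
There are space-like immersions $\varphi_a:D\to\Hyp$ of class $C^{2,1/2}$,
depending smoothly and $K$-equivariantly on $a\in S$, such that $\varphi_a$ is
the restriction of the maximal embedding of $a$ whenever $a$ is a
representation.
\end{lemma}

\begin{proof}
Let $\varphi_0$ be the maximal embedding of $\rho_0$, and $N\to\Sg$ its normal
bundle. For a small $C^{2,1/2}$ section $\nu$ of $N$, rescale
$p_a(\varphi_0+\nu)$ to have square norm $-1$. This is a space-like immersion
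of $D$. Let $\mathbf H$ be the trace of its second fundamental form, and let
$\eta(x)$ be the $N_x$-component of $p_a^{-1}\mathbf H(x)$. The normal spaces
of the immersion are close to those of $\varphi_0$, so $\eta$ and $\mathbf H$
have the same zeros.

Summing the $\Gamma$-translates of $\chi\eta$ gives a $C^{0,1/2}$ section
$\Psi(a,\nu)$ of $N$, which depends smoothly on $(a,\nu)$. If $a$ is a
representation, then the immersion extends $a$-equivariantly to $\tS$, and
$\Psi(a,\nu)=\eta$.

The derivative of $\Psi$ in $\nu$ at $(\rho_0,0)$ is the Jacobi operator. In
an orthonormal tangent frame it reads
$J\nu=\Delta^N\nu-2\nu+\sum_{i,j}\langle\nu,\Pi_{ij}\rangle\Pi_{ij}$. Since
$N$ is negative definite,
\[
 \int_\Sg\langle J\nu,\nu\rangle
 =\int_\Sg\Big(-\langle\nabla^N\nu,\nabla^N\nu\rangle-2\langle\nu,\nu\rangle
 +\sum_{i,j}\langle\nu,\Pi_{ij}\rangle^2\Big)>0\qquad\text{for }\nu\ne0.
\]
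Being elliptic, self-adjoint and injective, $J:C^{2,1/2}\to C^{0,1/2}$ is
invertible. The implicit function theorem gives a unique small solution
$\nu(a)$ of $\Psi=0$, smooth in $a$. Let $\varphi_a$ be the corresponding
immersion. When $a$ is a representation, $\varphi_a$ is maximal, smooth by
elliptic regularity, and embedded by Section~\ref{sec:surf}. So it is the
surface of Theorem~\ref{thm:CTT}.

By Lemma~\ref{lem:centralizer}, every element of $K$ is $\pm k$ with
$k\varphi_0=\varphi_0$. Then $\Psi(kak^{-1},k\nu)=k\Psi(a,\nu)$, and the
uniqueness of $\nu(a)$ gives $\varphi_{kak^{-1}}=k\varphi_a$.
\end{proof}

\begin{proposition}\label{prop:chart}
There is a smooth $K$-invariant Riemannian metric $\hg$ on $S$ such that, for
every representation $\rho\in S$ and every $u\in T_\rho S\cap Z^1_\rho$,
\begin{equation}\label{eq:quotient}
 \|u\|_\rho=\min_{\xi\in\fk}\,|u-\partial\xi|_{\hg}.
\end{equation}
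\end{proposition}

\begin{proof}
Let $X$ be the Hilbert space of $\Ad\rho_0$-equivariant maps $\tS\to\fg$ which
are locally of class $W^{1,2}$. Its constant elements form $\fk$; let $X_0$ be
their $L^2$-orthogonal complement. Using the metrics given by $\varphi_a$, put
\[
 Q_a(u,s)=\int_D\chi\,|d(F_u+P_as)|^2\,dA,\qquad u\in T_aS,\ s\in X.
\]
This is a smooth $K$-invariant family of bounded quadratic forms. On
$T_aS\oplus X_0$ write it as $A_a(u)+2(B_au,s)+(C_as,s)$, with $C_a$
self-adjoint. By the Poincar\'e inequality $C_{\rho_0}$ is positive and
invertible, and so is $C_a$ for nearby $a$. Hence
\[
 |u|^2_{\hg}:=\min_{s\in X_0}Q_a(u,s)=A_a(u)-(C_a^{-1}B_au,B_au)
\]
is smooth in $a$ and $K$-invariant.

Now let $a=\rho$ be a representation and $u$ a cocycle. The potentials of $u$
are the maps $F_u+P_\rho s$ with $s\in X$ smooth, so
$\|u\|_\rho^2=\inf_{s\in X}Q_\rho(u,s)$. For $\xi\in\fk$, the vector
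$\partial\xi$ is tangent to $S$, and the definitions give
$F_{\partial\xi}=\xi-P_\rho\xi$. Thus
$Q_\rho(u,s+\xi)=Q_\rho(u-\partial\xi,s)$, which proves \eqref{eq:quotient}.
At $\rho_0$ we have $\partial\xi=0$ for $\xi\in\fk$, so $\hg=\g_{\rho_0}$
there. By Proposition~\ref{prop:positive}, $\hg$ is positive definite near
$\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
The scalar product is given by Proposition~\ref{prop:positive}, and it
descends to conjugacy classes by Lemma~\ref{lem:natural}(1). At a smooth or
orbifold point $\fk=0$. So \eqref{eq:quotient} says that, in the chart $S$,
the tensor $\g$ is the smooth $K$-invariant metric $\hg$.
\end{proof}

\subsection{Fixed sets}

The \emph{length} of a piecewise smooth path $\rho_t$ of maximal
representations is $\int\|\dot\rho_t\|_{\rho_t}\,dt$. By
Lemma~\ref{lem:natural}(1), the integrand is unchanged if $\rho_t$ is
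conjugated by a path in $\Or$. By \eqref{eq:quotient}, it is upper
semicontinuous on each smooth piece.

\begin{definition}\label{def:tg}
A locus $Y$ of maximal representations is \emph{totally geodesic} if each
$\rho_0\in Y$ is joined to every sufficiently close $\rho\in Y$ by a smooth
path in $Y$ which is shortest among all paths from $\rho_0$ to conjugates of
$\rho$.
\end{definition}

In a manifold or orbifold chart centred at $\rho_0$, the shortest paths from
$\rho_0$ are the geodesic rays. For submanifolds of such charts, this is
therefore the usual notion. Below, a superscript $L$ denotes the points fixed
by a group $L$.

\begin{proposition}\label{prop:fixed}
Let $L$ be a subgroup of $\Or$, and let $Y$ be a union of connected components
of the set of maximal representations commuting with $L$. Suppose that, at
each $\rho_0\in Y$, the set $S^L$ consists of representations. Then $Y$ is
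totally geodesic. The hypothesis holds at $\rho_0$ whenever $\fk^L=0$.
\end{proposition}

\begin{proof}
If $a\in S^L$, then $\log R(a)\in\fk^L$ by \eqref{eq:S}. This gives the last
assertion.

The group $L\subset K$ acts on $(S,\hg)$ by isometries, so $S^L$ is a totally
geodesic submanifold. The map $(\zeta,a)\mapsto e^\zeta ae^{-\zeta}$ from
$\fk^\perp\times\widehat S$ to $G^{2g}$ is a $K$-equivariant diffeomorphism
near $(0,\rho_0)$. Hence every $\rho\in Y$ close to $\rho_0$ is
$e^\zeta\rho_1e^{-\zeta}$, with $\zeta$ fixed by $L$ and $\rho_1\in S^L$. Let
$r$ be the $\hg$-distance from $\rho_0$, and let $\rho_t\in S^L$ be the
geodesic ray from $\rho_0$ to $\rho_1$. The path
$e^{t\zeta}\rho_te^{-t\zeta}$ joins $\rho_0$ to $\rho$ in $Y$. By
\eqref{eq:quotient} its length is at most $r(\rho_1)$.

Conversely, take any path from $\rho_0$ to a conjugate of $\rho$. By
properness and the slice theorem, we can conjugate it into $S$ until it first
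reaches the sphere $r=r(\rho_1)$. Since $r$ is $K$-invariant, away from
$\rho_0$ its velocity $u$ satisfies
\[
 dr(u)=dr(u-\partial\xi)\le|u-\partial\xi|_{\hg}
 \qquad\text{for all }\xi\in\fk.
\]
So $dr(u)\le\|u\|$ by \eqref{eq:quotient}, and the length is at least
$r(\rho_1)$.
\end{proof}

\section{Sub-varieties for \texorpdfstring{$n=2$}{n=2}}\label{sec:two}

We prove Theorem~\ref{C} by applying Proposition~\ref{prop:fixed} to two
involutions and then identifying the induced metrics. We end with a remark on
the Hitchin component.

\subsection{The anti-de Sitter locus}

Let $L$ be generated by the reflection $\mathrm{diag}(1,1,1,1,-1)$, and let
$\rho_0$ be a maximal representation commuting with it. By
Lemma~\ref{lem:centralizer} the reflection is $\pm\mathrm{Id}$ on $V_0$. Since
$\dim V_0\ge3$, it is the identity on $V_0$ and a reflection on $V_0^\perp$.
As $\dim V_0^\perp\le2$, it commutes with no non-zero element of
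$\lso(V_0^\perp)$. Thus $\fk^L=0$, and every component of the locus of maximal
representations preserving $\R^{2,2}$ is totally geodesic.

The copies of $\GH$ are given by the components which consist of
representations $\rho'\oplus1$, with $\rho'$ maximal in $\SO_0(2,2)$
(\cite{Mes}). By Lemma~\ref{lem:natural}(2) and Remark~\ref{rem:same}, the
metric induced on them is $\g_{\mathrm T}$.

\subsection{The Fuchsian locus}

Let $L$ be generated by $\mathrm{diag}(1,1,1,-1,-1)$. The maximal
representations commuting with $L$ form the \emph{Fuchsian locus}. They are
the representations $(\det\alpha)j\oplus\alpha$, with $j$ Fuchsian and
$\alpha:\Gamma\to\Or(2)$ (\cite{CTT}). Fixing $\alpha$ gives a copy
$\mathcal T_\alpha$ of Teichm\"uller space.

We check the hypothesis of Proposition~\ref{prop:fixed} at a point where
$\fk\ne0$. By Lemma~\ref{lem:centralizer}, $\fk$ is the lower block $\lso(2)$
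and $\alpha$ has values in $\SO(2)$. The lower blocks of any $a\in S^L$ then
lie in this abelian group, so the lower block of $R(a)$ is trivial. Since
$\log R(a)\in\fk$, we get $R(a)=1$. Hence the Fuchsian locus is totally
geodesic, in $\M_0$ as well as in $\Msw$.

In particular, two close points of $\mathcal T_\alpha$ are joined by a
shortest path $(\det\alpha)j_t\oplus\alpha_t$. By Lemma~\ref{lem:natural}(2),
replacing $\alpha_t$ by $\alpha$ does not lengthen it. So $\mathcal T_\alpha$
is totally geodesic. By the same lemma, its induced metric is the metric $\g$
for $n=0$. The next statement therefore completes the proof of
Theorem~\ref{C}.

\begin{lemma}\label{lem:WP}
For $n=0$, the metric $\g$ is a constant multiple of the Weil--Petersson
metric.
\end{lemma}

\begin{proof}
Identify $G$ with $\PSL(2,\R)$, and the maximal surface with the upper
half-plane with coordinate $z=x+iy$. Traces on $V$ and on $\R^2$ are related
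by $\tr_V(AB)=4\tr(AB)$. To a holomorphic quadratic differential $\psi\,dz^2$
on $\Sg$ attach the form
\[
 \omega=\psi(z)M(z)\,dz,\qquad
 M(z)=\begin{pmatrix}-z&z^2\\-1&z\end{pmatrix}.
\]
It is closed, and it is equivariant because $M(qz)=q'(z)\Ad(q)M(z)$ for
$q\in\PSL(2,\R)$. The map $\psi\mapsto[\re\omega]$ is the Eichler--Shimura
isomorphism onto $H^1_\rho$. Under it, the squared Weil--Petersson norm is a
universal multiple of $\int_\Sg|\psi|^2y^2\,dx\,dy$ (\cite{Gol}).

Let $\fp_z\subset\fg$ be the orthogonal of the infinitesimal rotations about
$z$. Its elements exchange $T_z$ and $T_z^\perp$, so \eqref{eq:iota} gives
$\iota_z(A,\cdot)=\tr_V(A\,\cdot)$ for $A\in\fp_z$. The real and imaginary
parts of $M(z)$ lie in $\fp_z$: this holds at $z=i$, where $M$ is symmetric,
and hence everywhere. Also ${*}\re\omega=\im\omega$. For every potential $s$
of $0$, Stokes' formula now gives
\[
 (ds,\re\omega)_{L^2}=\int_\Sg\tr_V(ds\wedge\im\omega)=0.
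\]
So $\re\omega$ has least energy in its class. Since
$\tr(M\overline M)=4y^2$,
\[
 \|[\re\omega]\|^2=\int_\Sg|\psi|^2\tr_V(M\overline M)\,dx\,dy
 =16\int_\Sg|\psi|^2y^2\,dx\,dy.\qedhere
\]
\end{proof}

\subsection{A remark on the Hitchin component}

Let $\PSL(2,\R)$ act irreducibly on $V=\R^{2,3}$. The rotations about $z$
split $V$ into a negative line of weight $0$, a positive plane of weight $1$
and a negative plane of weight $2$, and $\fp_z$ shifts weights by one. The
orbit of the line is thus a space-like surface, and $\fp_z$ exchanges $T_z$
and $T_z^\perp$. The mean curvature is a rotation-invariant vector in the
plane of weight $2$, so the surface is maximal.

The proof of Lemma~\ref{lem:WP} now applies with $\tr_V(AB)=20\tr(AB)$, and
gives $80\int_\Sg|\psi|^2y^2\,dx\,dy$. Hence $\g$ is a multiple of the
Weil--Petersson metric on the Fuchsian locus of the Hitchin component. The
density found in \cite[\S4.4]{Run} agrees with $80y^2$ at $z=i$, but is not
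proportional to $y^2$, as $\PSL(2,\R)$-equivariance requires. That section
also asserts that this locus is totally geodesic. This assertion is not part
of Theorems~\ref{A}--\ref{E}, and we do not treat it.

\section{Inclusions for \texorpdfstring{$n\ge3$}{n>=3}}\label{sec:incl}

One argument covers the components with $sw_1\neq0$ and the components $\M_d$
with $d>0$, that is, the Gothen and Hitchin components.

\begin{proof}[Proof of Theorems~\ref{D} and~\ref{E}]
Let $\M\ne\M_0$ be a component of $\Rmax3$, and let
\[
 Y=\{\rho'\oplus1:\ [\rho']\in\M\}\subset\Hom(\Gamma,\SO_0(2,n+1)).
\]
The inclusion is isometric by Lemma~\ref{lem:natural}(2). It adds a trivial
summand to $\mathcal W$, so it preserves $sw_1$ and $sw_2$. By
Section~\ref{sec:surf}, $Y$ lies over the stated component.

Let $L$ be the group of sign changes of the last $n-2$ coordinates. A
representation commuting with $L$ is the sum of a representation on $\R^{2,3}$
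and $n-2$ characters $\Gamma\to\{\pm1\}$. These characters are constant under
deformation, so $Y$ is a union of components of the set of maximal
representations commuting with $L$. Moreover $\fg^L=\lso(2,3)$. At
$\rho'\oplus1$, the algebra $\fk^L$ is therefore the centralizer of $\rho'$ in
$\lso(2,3)$, which vanishes by Lemma~\ref{lem:centralizer}. By
Proposition~\ref{prop:fixed}, $Y$ is totally geodesic.
\end{proof}

\end{document}
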